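\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\C}{\mathcal C}
\newcommand{\wG}{\widetilde\Gamma}

\title[Auslander-Reiten components are push-downs]{Every Auslander-Reiten component is the push-down of a standard component}
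\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be any Auslander-Reiten component of a finite-dimensional algebra $A$ over a perfect field. There is a homomorphism from $A$ to a pseudocompact algebra $B$ such that restriction of scalars covers $\Gamma$ by a standard component of directing $B$-modules. If $\Gamma$ has finitely many $\tau$-orbits and finitely many modules on oriented cycles, then no covering is needed and $B$ can be taken finite-dimensional. In particular every component with a finite section is the restriction of the connecting component of a tilted algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and a finite-dimensional $k$-algebra $A$. A connected component $\Gamma$ of the Auslander-Reiten quiver of $A$ sees the morphisms of $\md A$ only modulo the infinite radical $\rad^\infty=\bigcap_n\rad^n$. It is called \emph{generalised standard} when $\rad^\infty$ vanishes between its modules \cite{Sk2}. Under this hypothesis there are strong structure theorems. Liu \cite{Liu2} and Skowro\'nski \cite{Sk1} proved that a generalised standard component with a finite section is the connecting component of a tilted quotient of $A$. Reiten and Skowro\'nski \cite{RS} extended this to components with finitely many modules on oriented cycles. Without the hypothesis, the general results concern the quiver and its mesh category: the radical layers \cite{IT1}, the shapes of stable and semi-stable components \cite{Zh,Liu1}, and recently the number of components \cite{CT}.

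For algebras of finite representation type over algebraically closed fields, covering theory gives much more. Riedtmann \cite{Rie} and Bongartz and Gabriel \cite{BG} constructed a \emph{well-behaved} functor $F$ from the mesh category of a cover of $\Gamma$ to $\md A$. That cover is itself the Auslander-Reiten quiver of a category whose indecomposable modules are directing, and $F$ is an exact push-down functor \cite{BG,Ga}. Chaio, Le Meur and Trepode showed that well-behaved functors exist for arbitrary components, first over algebraically closed fields \cite{CLT11} and then over perfect fields \cite{CLT}. Their functor is defined on the mesh category only. The classical covering algebra is built from the projective vertices, so that construction gives nothing for a regular component. The present text constructs the missing algebra for every component.

Make $\Gamma\times\mathbb Z$ a translation quiver, with an arrow $(X,n)\to(Y,n+1)$ for each arrow $X\to Y$ and with $\tau(X,n)=(\tau X,n-2)$. Any of its connected components is called the \emph{graded cover} $\wG$ of $\Gamma$. It is isomorphic to $\Gamma$ or is a Galois covering with group $\mathbb Z$. Its mesh category is denoted by $k(\wG)$. For a pseudocompact algebra $B$, that is, an inverse limit of finite-dimensional algebras, $\md B$ is the category of finite-dimensional discrete modules.

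\begin{Thm}\label{A}
Let $A$ be a finite-dimensional algebra over a perfect field $k$, let $\Gamma$ be an Auslander-Reiten component of $A$, and let $F\colon k(\wG)\to\md A$ be a well-behaved functor on its graded cover. There exist a pseudocompact algebra $B$, an algebra homomorphism $A\to B$ and a fully faithful functor $G\colon k(\wG)\to\md B$ with the following properties.
\begin{enumerate}[(a)]
\item $F$ is the composite of $G$ and the restriction of scalars.
\item $G$ identifies $\wG$ with an Auslander-Reiten component of $\md B$. It preserves sink maps and source maps, sends meshes to almost split sequences, and sends projective (injective) vertices to projective (injective) modules.
\item Let $M\in\md B$ be indecomposable and not in this component. Either $M$ is a submodule of a module in $\add\wG$ and $\Hom_B(\wG,M)=0$, or $M$ is a quotient of a module in $\add\wG$ and $\Hom_B(M,\wG)=0$.
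\end{enumerate}
In particular this component of $\md B$ is standard, is convex, and consists of directing modules.
\end{Thm}

A generalised standard component of a finite-dimensional algebra has only finitely many non-periodic $\tau$-orbits \cite{Sk2}. Hence $B$ cannot always be finite-dimensional. For components with finitely many modules on oriented cycles, the second main result shows that this is the only obstruction, and that the cover can be dispensed with.

\begin{Thm}\label{B}
Let $A$ be a finite-dimensional algebra over a perfect field. Let $\Gamma$ be an Auslander-Reiten component with finitely many $\tau$-orbits and finitely many modules on oriented cycles. There exist a finite-dimensional algebra $B$, an algebra homomorphism $A\to B$, and a faithful, convex, generalised standard component $\Gamma'$ of $B$ with the following properties. Restriction of scalars induces an isomorphism of valued translation quivers $\Gamma'\to\Gamma$, it preserves the almost split sequences of $\Gamma'$, and
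\[
\Hom_A(X,Y)=\Hom_B(X,Y)\oplus\rad_A^\infty(X,Y)\qquad(X,Y\in\Gamma').
\]
\end{Thm}

By \cite{RS}, such a $B$ is a generalised double tilted algebra with connecting component $\Gamma'$. For example, let $A=k[s,t]/(s^2,t^2)$. The component of the simple module is acyclic and contains $A$, so it is not generalised standard. One can take for $B$ the algebra with quiver $0\rightrightarrows1\rightrightarrows2$, arrows $s,t$, and relations $s^2=t^2=st-ts=0$. The homomorphism sends $s$ and $t$ to the sums of the arrows with these names.

Theorem~\ref{B} removes the generalised standard hypothesis from the theorem of Liu and Skowro\'nski, once quotients of $A$ are replaced by algebras under $A$.

\begin{Cor}\label{C}
Consider finite-dimensional algebras over perfect fields.
\begin{enumerate}[(a)]
\item Every Auslander-Reiten component with a finite section is the restriction of the connecting component of a tilted algebra.
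\item The regular components with finitely many $\tau$-orbits are exactly the quivers $\mathbb Z\Delta$, where $\Delta$ is a finite connected symmetrisable valued quiver without oriented cycles, of wild type, with at least three vertices.
\end{enumerate}
\end{Cor}

The existence part of (b) is due to Ringel \cite{Ri}; see \cite{CBR} for infinite $\Delta$. The converse shows that no regular component has exactly two $\tau$-orbits. Theorem~\ref{A} also has consequences for a single almost split sequence. Write $\kappa_X=\End_A(X)/\rad(X,X)$.

\begin{Cor}\label{D}
Let $0\to\tau X\to E\to X\to0$ be an almost split sequence over a finite-dimensional algebra $A$ over a perfect field.
\begin{enumerate}[(a)]
\item It is the restriction, along an algebra homomorphism, of an almost split sequence of sums of directing modules over a tilted algebra.
\item If $E_1,\dots,E_r$ are the pairwise non-isomorphic indecomposable summands of $E$, then
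\[
\frac{\dim\tau X\cdot\dim X}{\dim\kappa_X}<\sum_{i=1}^r\frac{(\dim E_i)^2}{\dim\kappa_{E_i}}.
\]
\end{enumerate}
\end{Cor}

The key point is that the image in $\md A$ of any morphism of the mesh category comes again from the mesh category. The algebra $B$ is then the algebra of natural endomorphisms of the underlying vector space functor. This is the definition used for Nori's diagram categories \cite{HM}, and the description of submodules in \ref{ss:B} is the model-theoretic one (compare \cite{BP}). The iteration in \ref{ss:ladder} is a form of the ladders of \cite{IT1,Iy}. The zero block argument in \ref{ss:slice} is akin to the description of non-commutative rank in \cite{FR}.

Section~\ref{s:prel} recalls the required background. Section~\ref{s:push} proves Theorem~\ref{A}, Section~\ref{s:finite} proves Theorem~\ref{B}, and Section~\ref{s:appl} proves the corollaries.

From now on $k$ is perfect; nothing is claimed over imperfect fields. Thus finite-dimensional semisimple algebras are separable and the Wedderburn-Malcev theorem applies. Modules are left modules and dimensions are taken over $k$. Morphisms are composed from right to left, unlike in \cite{CLT}.

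\section{Preliminaries}\label{s:prel}

\subsection{Sink maps and the radical}\label{ss:rad}
See \cite{ARS} for Auslander-Reiten theory. A \emph{sink map} (\emph{source map}) is a minimal right (left) almost split morphism. If $a\colon E\to Z$ is a sink map in $\md A$, then $\rad^{n+1}(V,Z)=a\,\rad^n(V,E)$ for all $V$ and $n\geqslant0$. Hence every morphism congruent to $a$ modulo $\rad^2$ is a sink map. Since Hom spaces are finite-dimensional, it also follows that
\begin{equation}\label{e:inf}
\rad^\infty(V,Z)=a\,\rad^\infty(V,E).
\end{equation}
The dual statements hold for source maps. If $X,Y$ are indecomposable and $\Hom_A(X,Y)\neq\rad^\infty(X,Y)$, then the Auslander-Reiten quiver has a path, possibly trivial, from $X$ to $Y$. Put $\irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$.

A \emph{path in a module category} is a chain of non-zero non-isomorphisms between indecomposables. A module is \emph{directing} if it lies on no closed path of positive length. A component is \emph{convex} if it contains every such path whose ends it contains. Convex subsets of a quiver are defined in the same way, using the paths of the quiver.

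\subsection{The mesh category of the graded cover}\label{ss:mesh}
Equip $\wG$ with the modulation induced from $\Gamma$, and let $k(\wG)$ be its mesh category \cite{IT2,CLT}. For a vertex $x=(X,n)$ put $\deg x=n$. The mesh category has $\kappa_X$ as the endomorphism ring of $x$, and $\irr(X,Y)$ as the space of morphisms from $x$ to a vertex $(Y,n+1)$. For $x\neq y$, the morphisms $x\to y$ are sums of composites of $\deg y-\deg x$ morphisms of the latter kind. In particular they vanish if $\deg y\leqslant\deg x$.

A $k$-linear functor $F\colon k(\wG)\to\md A$ is \emph{well-behaved} if it sends $(X,n)$ to $X$ and induces the identity on all the spaces $\kappa_X$ and $\irr(X,Y)$. The two main theorems of \cite{CLT} show that \emph{well-behaved functors exist and are faithful}. They apply because parallel paths in $\wG$ have equal lengths. Fix such an $F$ and extend it to the additive hull $\C$ of $k(\wG)$. Note that distinct vertices of the same degree have non-isomorphic images.

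Bases of the spaces attached to the arrows ending at $x$ give a sink map $a_x\colon e_x\to x$ in $\C$, and $Fa_x$ is a sink map. If $x$ is not projective, the dual bases give a source map $b_x\colon\tau x\to e_x$. The mesh relation reads $a_xb_x=0$, and $(Fb_x,Fa_x)$ is an almost split sequence. Put $\tau x=0$ if $x$ is projective. There is an exact sequence
\begin{equation}\label{e:res}
0\to\C(-,\tau x)\to\C(-,e_x)\to\C(-,x)\to S_x\to0
\end{equation}
with $S_x$ simple. Indeed, the left arrow is injective because $F$ is faithful and $Fb_x$ is injective. Exactness elsewhere follows from the definition of the mesh ideal. Dually, for the source map $x\to e^x$, there is an exact sequence
\begin{equation}\label{e:cores}
0\to\C(\tau^{-1}x,-)\to\C(e^x,-)\to\C(x,-)\to S^x\to0.
\end{equation}

\subsection{Admissible functors}\label{ss:adm}
Both main theorems will be deduced from one construction. Its hypotheses are the following.

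\begin{defn}
Let $\C$ be a Hom-finite Krull-Schmidt $k$-category with countably many indecomposables. A faithful $k$-linear functor $F\colon\C\to\md A$ is \emph{admissible} if the following hold.
\begin{enumerate}[({A}1)]
\item For all $x,y\in\C$, one has $\rad^n(x,y)=0$ for large $n$.
\item Every indecomposable $x$ has a sink map $a_x\colon e_x\to x$ and a source map in $\C$, and $F$ sends them to a sink map and a source map. If $Fx$ is not projective, there is a source map $b_x\colon\tau x\to e_x$ such that $(Fb_x,Fa_x)$ is an almost split sequence. The dual holds if $Fx$ is not injective.
\item Every morphism of $\C$ is a composite $ie$ in $\C$ with $Fe$ surjective and $Fi$ injective.
\end{enumerate}
\end{defn}

These conditions are self-dual. Put $\tau x=0$ when $Fx$ is projective, and extend $e_x,a_x,b_x,\tau x$ additively to all objects. Then $0\to F\tau x\to Fe_x\to Fx$ is always exact. The functor of \ref{ss:mesh} satisfies (A1) and (A2).

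\section{The push-down functor}\label{s:push}

In \ref{ss:slice} and \ref{ss:images}, $\C$ and $F$ are those of \ref{ss:mesh}. The aim is to prove (A3).

\subsection{Images between consecutive degrees}\label{ss:slice}

\begin{lem}
Let $g\colon x\to y$ be a morphism of $\C$, where $x$ is a sum of vertices of degree $d-1$ and $y$ is a sum of vertices of degree $d$. Then $g=ie$ with $Fe$ surjective and $Fi$ injective.
\end{lem}

\begin{proof}
Let $M$ be the image of $Fg$, and write $Fg=vu$ with $u\colon Fx\to M$ and $v\colon M\to Fy$. The category $\md A/\rad$ is semisimple. The functor $F$ embeds the sums of vertices of any one degree fully faithfully into it. Hence there are decompositions $x=x'\oplus x''$ and $y=y'\oplus y''$ in $\C$ with these properties:
\begin{itemize}
\item $u$ is a split monomorphism on $Fx'$ and is radical on $Fx''$;
\item the component $M\to Fy'$ of $v$ is a split epimorphism and the component $M\to Fy''$ is radical.
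\end{itemize}
Since $vu$ is radical, $Fx'\oplus Fy'$ is isomorphic to a summand of $M$.

The component $x''\to y''$ of $g$ is sent by $F$ into $\rad^2$. It is therefore zero, because $F$ is well-behaved. So $g$ factors as $x\xrightarrow{e}x'\oplus y'\xrightarrow{i}y$. Here $e$ consists of the projection to $x'$ and the component $x''\to y'$ of $g$, and $i$ consists of $g|_{x'}$ and the inclusion of $y'$. The rank of $Fg$ is $\dim M\geqslant\dim F(x'\oplus y')$. Thus $Fe$ is surjective and $Fi$ is injective.
\end{proof}

\subsection{Images in the mesh category}\label{ss:images}
A \emph{$\C$-module} is a contravariant $k$-linear functor from $\C$ to vector spaces. Write $P_x=\C(-,x)$. Regard $F$ as a covariant functor to vector spaces, so that $P_x\otimes_\C F=Fx$. Put $\chi(\varphi)=\dim\varphi\otimes_\C F$.

Call a $\C$-module $\varphi$ \emph{good} if it has a finite resolution by modules $P_x$ and if $\Tor_i(\varphi,F)=0$ for $i>0$. Good modules are closed under extensions, and $\chi$ is additive on short exact sequences of good modules. By \eqref{e:res}, each $S_x$ is good, and $\chi(S_x)=0$ if $x$ is not projective. In particular modules of finite length are good.

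By \eqref{e:cores}, the spaces $\Tor_i(\varphi,S^w)$ are the homology of the complex
\begin{equation}\label{e:tor}
\varphi(\tau^{-1}w)\to\varphi(e^w)\to\varphi(w).
\end{equation}
Its terms lie in the degrees $\deg w+2$, $\deg w+1$ and $\deg w$. Note also that a finitely generated module is non-zero at only finitely many vertices of degree at least a given integer.

\begin{lem}
Every good module $\psi$ has a good quotient $\psi'$ of projective dimension at most one with $\chi(\psi')=\chi(\psi)$.
\end{lem}

\begin{proof}
Let $x$ be a non-projective vertex. By \eqref{e:tor}, $S_x$ embeds in $\psi$ if and only if $\Tor_2(\psi,S^{\tau x})\neq0$. This happens for only finitely many $x$. Let $m$ be a lower bound for their degrees.

Let $\psi_0$ be the largest submodule of $\psi$ which vanishes at all projective vertices and at all vertices of degree less than $m$. It has finite length, and $\Tor_i(\psi_0,F)=0$ for all $i\geqslant0$. Hence $\psi'=\psi/\psi_0$ is good and $\chi(\psi')=\chi(\psi)$.

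Suppose that $S_x\subseteq\psi'$ with $x$ non-projective. The case $\deg x\geqslant m$ contradicts the maximality of $\psi_0$. If $\deg x<m$, then $\psi_0(e_x)=0$, so $S_x$ lifts to a submodule of $\psi$. This contradicts the choice of $m$. Therefore $\Tor_2(\psi',S^w)=0$ for every vertex $w$, and the minimal projective resolution of $\psi'$ has length at most one.
\end{proof}

\begin{prop}
The well-behaved functor $F$ satisfies {\rm(A3)}. Hence it is admissible.
\end{prop}

\begin{proof}
Let $g\colon x\to y$ be such that $Fg$ is not surjective. By induction on $\dim Fy$, it suffices to factor $g$ through some $j\colon y_1\to y$ with $Fj$ injective and not surjective.

Let $\varphi$ be the cokernel of $P_x\to P_y$, so that $\chi(\varphi)>0$. It is enough to find a good quotient $\psi$ of $\varphi$ with $\chi(\psi)>0$. Indeed, by the lemma one may assume that $\psi$ has projective dimension at most one. The kernel of $P_y\to\psi$ is then of the form $P_{y_1}$, and $g$ factors through the corresponding $j\colon y_1\to y$. The kernel of $Fj$ is $\Tor_1(\psi,F)=0$, and its cokernel has dimension $\chi(\psi)>0$.

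Choose $d$ smaller than the degrees of all the summands of $x\oplus y$. Let $\varphi'\subseteq\varphi$ be the submodule formed by the values of $\varphi$ in degrees at most $d$. Then $\varphi/\varphi'$ has finite length. If $\chi(\varphi/\varphi')>0$, take $\psi=\varphi/\varphi'$. Otherwise $\chi(\varphi')>0$, by right exactness of the tensor product.

The presentation of $\varphi$ shows that $\Tor_0(\varphi,S^w)=\Tor_1(\varphi,S^w)=0$ when $\deg w\leqslant d$. Comparing the complexes \eqref{e:tor} for $\varphi$ and $\varphi'$ gives
\[
\Tor_0(\varphi',S^w)=0\ \text{ if }\deg w\neq d,\qquad
\Tor_1(\varphi',S^w)=0\ \text{ if }\deg w\neq d-1.
\]
Nakayama's lemma applies to modules whose degrees are bounded above. So $\varphi'$ is presented by a morphism $g'\colon x'\to y'$, where $x'$ and $y'$ are finite sums of vertices of degrees $d-1$ and $d$ respectively.

Write $g'=ie$ as in \ref{ss:slice}, and let $\varphi''=\Coker\C(-,i)$. This is a quotient of $\varphi'$. It is good, because $Fi$ is injective and $F$ is faithful. Moreover $\chi(\varphi'')=\chi(\varphi')>0$, because $Fe$ is surjective. Let $\psi$ be the quotient of $\varphi$ by the kernel of $\varphi'\to\varphi''$. It is an extension of $\varphi/\varphi'$ by $\varphi''$. Hence it is good and $\chi(\psi)>0$.
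\end{proof}

\subsection{The algebra $B$}\label{ss:B}
For the rest of this section, $F\colon\C\to\md A$ is any admissible functor. Let $B$ be the algebra of the families $(\beta_x)_{x\in\C}$, with $\beta_x\in\End_k(Fx)$, which commute with all the maps $Ff$. The action of $A$ defines a homomorphism $A\to B$. Each $Fx$ is a $B$-module, denoted by $Gx$, and each $Ff$ is a $B$-linear map, denoted by $Gf$.

The algebra $B$ is the inverse limit of the finite-dimensional algebras $B/\ann Gx$. Accordingly $\md B$ consists of the finite-dimensional modules killed by some ideal $\ann Gx$. The functor $G\colon\C\to\md B$ is faithful, and its composite with restriction is $F$. Vector space duality replaces $\C$, $A$ and $B$ by their opposites, so each statement below has a dual.

\begin{lem}
\begin{enumerate}[(a)]
\item Every module in $\md B$ is a subquotient of some $Gx$.
\item For every submodule $U\subseteq Gx$ there is a morphism $(p,f)\colon y\to x\oplus z$ in $\C$ such that $G(p,f)$ is injective and $U=Gp(\Ker Gf)$.
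\end{enumerate}
\end{lem}

\begin{proof}
(a) holds because $B/\ann Gx$ embeds in a power of $Gx$.

(b) First disregard injectivity. Subspaces of the form $Gp(\Ker Gf)$ are closed under finite sums, so assume that $U=Bv$ is cyclic. For $w\in\C$, let $B_w$ be the commutant of $\Lambda=\C(w,w)$ in $\End_k(Fw)$. Then $B$ is the inverse limit of the finite-dimensional algebras $B_w$. Hence there is some $w$, having $x$ as a summand, such that $B$ and $B_w$ have the same image in $B_x$. So $U=B_wv$.

Choose generators $v_1=v,v_2,\dots,v_m$ of the $\Lambda$-module $Fw$, and a corresponding presentation $\Lambda^n\to\Lambda^m\to Fw\to0$. The map $\beta\mapsto(\beta v_i)_i$ identifies $B_w$ with the kernel of $Ff$, where $f\colon w^m\to w^n$ is given by the matrix of the presentation. Thus $U=Gp(\Ker Gf)$, where $p$ is the first projection $w^m\to w$ followed by the projection to $x$.

Finally, write $(p,f)=ie$ by (A3). Replacing $(p,f)$ by $i$ does not change $Gp(\Ker Gf)$.
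\end{proof}

\subsection{Morphisms starting at submodules}\label{ss:ladder}

\begin{lem}
Let $U\subseteq Gw$ be a submodule, let $x\in\C$ be indecomposable, and let $u\colon U\to Gx$ be $B$-linear. Either $u$ factors through $Ga_x$, or there is $s\colon x\to w$ in $\C$ such that $Gs$ takes its values in $U$ and $u\circ Gs=\mathrm{id}$.
\end{lem}

\begin{proof}
Apply \ref{ss:B}(b) to the graph of $u$ in $G(w\oplus x)$. This gives morphisms $f\colon y\to z$, $q\colon y\to w$ and $p\colon y\to x$. They are such that $Gq$ maps $K=\Ker Gf$ isomorphically onto $U$, and $u\circ Gq=Gp$ on $K$.

For each $n\geqslant0$ there are morphisms $f_n\colon y_n\to z_n$, $q_n\colon y_n\to y$ and $r_n\colon z_n\to z$ such that
\[
fq_n=r_nf_n,\qquad r_n\in\rad^n,\qquad Gq_n\colon\Ker Gf_n\xrightarrow{\ \sim\ }K.
\]
To construct them, start with $f_0=f$. The morphism $f_n$ is the direct sum of a radical morphism and an isomorphism. Discarding the isomorphism does not change the kernel, so assume that $f_n$ is radical. Then $f_n=a_{z_n}h$ for some $h\colon y_n\to e_{z_n}$. Put
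\[
f_{n+1}=(h,\,b_{z_n})\colon y_n\oplus\tau z_n\to e_{z_n},\qquad r_{n+1}=r_na_{z_n},
\]
and let $q_{n+1}$ be the projection to $y_n$ followed by $q_n$. This projection maps $\Ker Gf_{n+1}$ isomorphically onto $\Ker Gf_n$, because $0\to F\tau z_n\to Fe_{z_n}\to Fz_n$ is exact.

By (A1), choose $n$ with $\rad^n(x,z)=0$. If $pq_n$ is not a split epimorphism, then it factors through $a_x$, and so $u$ factors through $Ga_x$. Otherwise let $s'\colon x\to y_n$ satisfy $pq_ns'=\mathrm{id}$. Then $fq_ns'=r_nf_ns'\in\rad^n(x,z)=0$. Hence $G(q_ns')$ takes its values in $K$, and $s=qq_ns'$ has the required properties.
\end{proof}

\subsection{The component of $\md B$}\label{ss:main}

\begin{prop}
Let $F\colon\C\to\md A$ be admissible.
\begin{enumerate}[(a)]
\item $G$ is fully faithful.
\item Let $M\in\md B$ be indecomposable and not isomorphic to any $Gx$. Either $M$ is a submodule of some $Gw$ and $\Hom_B(G\C,M)=0$, or $M$ is a quotient of some $Gw$ and $\Hom_B(M,G\C)=0$.
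\item $G$ preserves sink maps and source maps. If $Fx$ is projective (injective), then so is $Gx$ in $\md B$.
\item Every path in $\md B$ whose ends lie in $G\C$ lies in $G\C$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\varphi\colon Gx\to Gw$ be $B$-linear, with $x$ indecomposable. Let $U\subseteq G(x\oplus w)$ be its graph, and let $u\colon U\to Gx$ be the projection. This isomorphism does not factor through $Ga_x$, because $Fa_x$ is not a split epimorphism. By \ref{ss:ladder}, its inverse is induced by a morphism $(s_1,s_2)\colon x\to x\oplus w$. Thus $\varphi=Gs_2$.

(b) First let $U\subseteq Gw$ be a submodule with no non-zero summand in $G\C$. By \ref{ss:ladder}, every morphism $U\to Gw'$ factors through $Ga_{w'}$. Iterating, the inclusion $U\to Gw$ factors through $Gr$ with $r\in\rad^n$, for every $n$. Its composite with any morphism $Gx\to U$ lies in $G(\rad^n(x,w))$, by (a). This is zero for large $n$. Hence $\Hom_B(G\C,U)=0$. The dual holds for quotients.

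It remains to show that every indecomposable $M$ is a submodule or a quotient of some $Gw$. By \ref{ss:B}(a), $M$ embeds in a module $Gx/V$. Write $V=Gp(\Ker Gf)$ as in \ref{ss:B}(b), and identify $Gy$ with its image in $G(x\oplus z)$. The map $v\mapsto(v,0)$ embeds $Gx/V$ in $G(x\oplus z)/Gy$. Therefore $M\simeq U/Gy$ with $Gy\subseteq U\subseteq G(x\oplus z)$.

Decompose $U=U_1\oplus U_2$, where $U_1$ is isomorphic to an object of $G\C$ and $U_2$ has no non-zero such summand. By the first paragraph, $Gy\subseteq U_1$. So $M\simeq(U_1/Gy)\oplus U_2$, and one of these two summands is zero.

(c) Let $x$ and $M$ be indecomposable, and let $u\colon M\to Gx$ be a non-isomorphism. If $M\in G\C$, then $u$ factors through $Ga_x$ by (a). If $M$ is of the first kind in (b), this follows from \ref{ss:ladder}. If $M$ is of the second kind, then $u=0$. So $Ga_x$ is right almost split, and it is minimal by (a).

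If $Fx$ is projective, then $Ga_x$ is not surjective. Every epimorphism onto $Gx$ then splits, so $Gx$ is projective. The other statements are dual.

(d) A module of the second kind in (b) has no non-zero morphism to $G\C$. Hence it has none to a module of the first kind. A path which leaves $G\C$ does so through a module of the second kind, and so it cannot return.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The functor $F$ is admissible by \ref{ss:images}, so the proposition applies. The image of a mesh under $G$ is exact, since its restriction to $A$ is exact. It is almost split by (c). By (a) and (d), every path in $\md B$ between modules of the component increases the degree. Hence these modules are directing.
\end{proof}

\section{Components with finitely many $\tau$-orbits}\label{s:finite}

In this section $\Gamma$ satisfies the hypotheses of Theorem~\ref{B}, and $\C$ denotes the quotient category $(\add\Gamma)/\rad^\infty$. Call a vertex \emph{cyclic} if it lies on an oriented cycle of $\Gamma$.

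\subsection{Convex subsets}\label{ss:convex}

\begin{lem}
Every finite set of vertices of $\Gamma$ is contained in a finite convex set.
\end{lem}

\begin{proof}
It suffices to show that only finitely many vertices lie on paths from a given $U$ to a given $V$. Choose a base vertex in each $\tau$-orbit. Give $\tau^{-n}X$ the index $n$ if $X$ is a non-periodic base vertex, and give periodic vertices the index $0$. Each index is taken only finitely often.

Every arrow is a $\tau$-translate of an arrow with an end which is a base vertex, a projective or an injective. There are finitely many such arrows, and finitely many arrows with a periodic end. Hence the index changes by a bounded amount along arrows.

Suppose that infinitely many vertices lie on paths from $U$ to $V$. By duality, assume that their indices are unbounded above. On a path from a vertex of very large index to $V$, consider the vertices where the index reaches a new minimum. Among them, those whose index is positive and exceeds the index of every cyclic vertex outnumber the $\tau$-orbits. Two of these lie in the same orbit. This gives a path from $\tau^{-n}X$ to $\tau^{-m}X$ with $m<n$. The meshes give a path back, so these two vertices are cyclic, a contradiction.
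\end{proof}

Let $W\subsetneq W'$ be finite convex sets containing the cyclic vertices. Then $W\cup\{Z\}$ is convex for some $Z\in W'\setminus W$. Indeed, take for $Z$ a first successor of $W$ in $W'\setminus W$, or a last predecessor, or any vertex of $W'\setminus W$ if there is neither. Consequently $\Gamma$ is exhausted by finite convex sets, starting from $W$ and adding one vertex at a time.

\subsection{Splitting off the infinite radical}\label{ss:split}
Let $E\to Z$ be a sink map in $\Gamma$. By \eqref{e:inf}, the sequence
\begin{equation}\label{e:pres}
\C(-,\tau Z)\to\C(-,E)\to\C(-,Z)\to S_Z\to0
\end{equation}
is exact, where $S_Z$ is simple and $\tau Z=0$ if $Z$ is projective. The dual sequence is exact too. The second step of the next proof follows the inductive construction of \cite{CLT}.

\begin{prop}
The projection $\add\Gamma\to\C$ has a $k$-linear section $F$ which is the identity on objects.
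\end{prop}

\begin{proof}
1) Let $W$ be a non-empty finite convex set containing the cyclic vertices, and let $Y$ be the sum of its modules. Put
\[
\Lambda=\End_A(Y),\quad J=\rad\Lambda,\quad N=\rad^\infty(Y,Y),\quad\overline\Lambda=\Lambda/N.
\]
The ideals $NJ^i$ vanish for large $i$. Each factor $M=NJ^i/NJ^{i+1}$ satisfies $NM=0=MJ$. To lift the identity of $\overline\Lambda$ step by step to a homomorphism $\overline\Lambda\to\Lambda$, it is enough to show that $\mathrm{HH}^2(\overline\Lambda,M)=0$ for each such $M$.

Since $\Lambda/J$ is separable, the bimodule $M$ is a summand of $M\otimes_k\Lambda/J\simeq\Hom_k(S,M)$, where $S$ is a semisimple left module. Moreover $\mathrm{HH}^2(\overline\Lambda,\Hom_k(S,M))=\Ext^2_{\overline\Lambda}(S,M)$. So let $S^X$ be the simple left module at $X\in W$, and let $X\to E$ be the source map. The dual of \eqref{e:pres} gives an exact sequence
\[
\C(\tau^{-1}X,Y)\to\C(E,Y)\to\C(X,Y)\to S^X\to0.
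\]
By convexity, $\C(V,Y)=0$ for every successor $V$ of $X$ outside $W$. So this is the beginning of a projective resolution. Its left term vanishes unless $\tau^{-1}X\in W$.

If $\tau^{-1}X\in W$, then $E\in\add W$. View $M$ as a covariant functor on $\add W$. Then $\Ext^2(S^X,M)$ embeds in the cokernel of the map $M(E)\to M(\tau^{-1}X)$ induced by the sink map. This cokernel is zero by \eqref{e:inf}.

Thus $\Lambda\to\overline\Lambda$ has an algebra section. After conjugation by an element of $1+N$, it respects the idempotents given by the summands of $Y$. This defines $F$ on $W$.

2) By \ref{ss:convex}, it remains to extend $F$ from such a set $W$ to a convex set $W\cup\{Z\}$, where $Z\notin W$. There cannot be both a path from $Z$ to $W$ and one from $W$ to $Z$. By duality, assume that there is none from $Z$ to $W$. Then $\C(Z,Y)=0$. Also $\C(Z,Z)=\kappa_Z$, because $Z$ is not cyclic. Choose an algebra section $\kappa_Z\to\End_A(Z)$. What is needed is a section of $\Hom_A(Y,Z)\to\C(Y,Z)$ as $\kappa_Z$-$\overline\Lambda$-bimodules. Since $\kappa_Z$ is separable, a section as right $\overline\Lambda$-modules suffices.

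By \eqref{e:pres} there is an exact sequence $\C(Y,\tau Z)\to\C(Y,E)\to\C(Y,Z)\to0$. The summands of $\tau Z\oplus E$ outside $W$ contribute zero, by convexity of $W\cup\{Z\}$. If $\tau Z\notin W$, then $\C(Y,Z)$ is projective and there is nothing to prove.

Otherwise $E\in\add W$. Let $\tau Z\xrightarrow{b}E\xrightarrow{a}Z$ be the almost split sequence, and denote classes in $\C$ by bars. Then $F\overline b$ is a source map, and $a\circ F\overline b\in\rad^\infty$. By the dual of \eqref{e:inf}, $a\circ F\overline b=a'\circ F\overline b$ for some $a'\in\rad^\infty$. Therefore $\overline a\,h\mapsto(a-a')\circ Fh$, for $h\in\C(Y,E)$, is a well-defined section.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}\label{ss:proofB}
The section $F$ is admissible. It is faithful, and (A1) is clear. Next, $F$ sends the classes of sink maps and source maps to sink maps and source maps, by \ref{ss:rad}. If $(b,a)$ is an almost split sequence, then $F\overline b$ is injective, $F\overline a$ is surjective, and their composite is zero. By dimensions they form an exact sequence. This proves (A2).

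For (A3), let $f$ be a morphism of $\C$. Decompose the image of $Ff$ as $I\oplus I'$, where $I\in\add\Gamma$ and $I'$ has no summand in $\Gamma$. Morphisms between $I'$ and modules in $\Gamma$ lie in $\rad^\infty$. Hence $f=ie$ in $\C$, with intermediate object $I$. Then $Ff=Fi\circ Fe$ factors through $I$, whose dimension is at most the rank of $Ff$. So $Fe$ is surjective and $Fi$ is injective.

Apply \ref{ss:main}. It shows that $\Gamma'=G\Gamma$ is a convex component of $\md B$, and that restriction identifies it with $\Gamma$. It also gives the stated decomposition of $\Hom_A$. By convexity, the powers of the radical between modules of $\Gamma'$ are computed in $\C$. So $\Gamma'$ is generalised standard. It is faithful by the definition of $B$.

It remains to prove that $B$ is finite-dimensional. Let $W$ be a finite convex set which contains the cyclic vertices and meets every $\tau$-orbit. Every vertex outside $W$ is a successor or a predecessor of $W$, and it is not both.

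A successor $Z\notin W$ has the form $\tau^{-n}X$ with $X\in W$ and $n>0$. So $GZ$ is a quotient of the middle term of the almost split sequence ending at it. The summands of this middle term lie in $W$ or are successors of $W$. By induction on the number of vertices on paths from $W$ to $Z$, the module $GZ$ is generated by $GW$. Dually, the predecessors of $W$ are cogenerated by $GW$. Therefore
\begin{equation}\label{e:faithful}
\text{the sum of the modules in $GW$ is a faithful $B$-module,}
\end{equation}
and $B$ is finite-dimensional. \qed

\section{Applications}\label{s:appl}

\subsection{Components with a finite section}
A \emph{section} of $\Gamma$ is a full, connected, convex subquiver $\Sigma$, without oriented cycles, which meets each $\tau$-orbit exactly once. A component with a section $\Sigma$ embeds in $\mathbb Z\Sigma$, so it is acyclic. The criterion of Liu and Skowro\'nski \cite{Liu2,Sk1} states the following. If a generalised standard component of an algebra $B$ has a faithful section $\Sigma$, then $B$ is a tilted algebra $\End_H(T)$, the valued graph of the hereditary algebra $H$ is that of $\Sigma$, and the component is the connecting component determined by $T$.

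\begin{proof}[Proof of Corollary~\ref{C}]
(a) Apply Theorem~\ref{B}. The section is faithful over $B$, by \eqref{e:faithful} with $W=\Sigma$. So the criterion applies.

(b) A regular component is a stable tube or has the form $\mathbb Z\Delta$, with $\Delta$ without oriented cycles \cite{Zh,Liu1}. If it has finitely many $\tau$-orbits, it is therefore $\mathbb Z\Delta$ with $\Delta$ finite. By (a), it is the connecting component of some $\End_H(T)$, where $H$ has the valued graph of $\Delta$.

By \cite{Ri}, the connecting component is regular if and only if $T$ is regular. Moreover, a connected hereditary algebra has a regular tilting module if and only if it is wild with at least three simple modules. This gives necessity. It also gives sufficiency, since every finite symmetrisable valued quiver without oriented cycles is the quiver of a hereditary algebra over a finite field.
\end{proof}

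An acyclic component without projectives, or without injectives, has a section \cite{Liu1}. So part (a) applies to all such components with finitely many $\tau$-orbits.

\subsection{Almost split sequences}
Return to the setting of \ref{ss:mesh}. Let $t$ be a sum of finitely many distinct vertices of $\wG$ lying in two consecutive degrees. Then $H=\C(t,t)$ is the hereditary algebra of a bipartite species. The space $T=Ft$ is the representation of this species formed by the corresponding modules and irreducible morphisms.

\begin{prop}
$\Ext^1_H(T,T)=0$.
\end{prop}

\begin{proof}
Take a projective resolution $0\to\C(y_1,t)\to\C(y_0,t)\to T\to0$, induced by a morphism $f\colon y_0\to y_1$ in $\add t$. Then $\Ext^1_H(T,T)=\Coker Ff$. The surjection onto $T$ is $h\mapsto Fh(v)$ for some $v\in\Ker Ff$.

Write $f=ie$ by (A3), with intermediate object $I$. Each indecomposable summand of $I$ receives a non-zero morphism from $y_0$ and has a non-zero morphism to $y_1$. By degrees it is a summand of $y_0$ or of $y_1$. Thus $I\in\add t$.

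Let $h\colon I\to t$. Since $Fe(v)=0$, the morphism $he$ lies in the kernel of $\C(y_0,t)\to T$. So $he=h'f=h'ie$ for some $h'$, and hence $h=h'i$. It follows that $i$ is a split monomorphism. As $\C(f,t)$ is injective, $i$ is an isomorphism. Therefore $Ff$ is surjective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Lift the sequence to a mesh $\tau x\to e_x\to x$ in the graded cover of the component of $X$.

(a) Let $B$ be as in Theorem~\ref{A}, and let $B'=B/\ann Ge_x$. This algebra is finite-dimensional. It is connected, because the indecomposable module $G\tau x$ maps non-trivially to every summand of $Ge_x$. The image of the mesh is an almost split sequence in $\md B'$. The indecomposable summands of its terms are directing, and it restricts to the given sequence.

By \cite{JMS}, a connected algebra is tilted if it has a sincere module $M$ such that no indecomposable $V$ satisfies both $\Hom(V,M)\neq0$ and $\Hom(M,\tau V)\neq0$. The $B'$-module $M=Ge_x$ is faithful, hence sincere. Such a $V$ would give a path of positive length in $\md B$ between two summands of $M$. This is impossible, because these summands have the same degree.

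(b) Let $t$ be the sum of $\tau x$ and the distinct summands of $e_x$. Write $E=\bigoplus_iE_i^{m_i}$, so that $\dim\irr(\tau X,E_i)=m_i\dim\kappa_{E_i}$. Recall that $\kappa_{\tau X}\simeq\kappa_X$. By the proposition, the Euler form of $H$ gives
\[
0<\dim\End_H(T)=\frac{(\dim\tau X)^2}{\dim\kappa_X}+\sum_i\frac{(\dim E_i)^2}{\dim\kappa_{E_i}}-\frac{\dim\tau X}{\dim\kappa_X}\sum_im_i\dim E_i.
\]
The inequality follows, since $\sum_im_i\dim E_i=\dim\tau X+\dim X$.
\end{proof}

\end{document}
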